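\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zu}{[0,1]}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Monofractality up to time subordination]
{A characterization of the functions that are monofractal up to time subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $H>0$, we characterize the continuous functions $Z:\zu\to\R$ that can be
written $g\circ f$, where $f$ is an increasing homeomorphism of $\zu$ and $g$ has
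pointwise H\"older exponent $H$ at every point. The criterion compares the local
$q$-variations of $Z$ with its oscillations. It replaces the sufficient conditions
of Seuret, and it settles the case $H>1$, which he left open. As an application we
show that Riemann's function, although it is H\"older continuous and homogeneous in
Seuret's sense, has no such decomposition.
\end{abstract}

\maketitle

\section{Introduction and motivations}\label{intro}

A standard way to produce a signal whose regularity varies from point to point is to
run a signal of constant regularity along an irregular clock. This article deals with
the converse problem: deciding whether a given continuous function arises in this way.

\begin{definition}
Let $g:\zu\to\R$ be continuous. Its pointwise H\"older exponent $h_g(x)$ at
$x\in\zu$ is the supremum of the $\alpha\ge0$ for which some polynomial $P$ satisfies
$g(y)=P(y)+O(|y-x|^\alpha)$ as $y\to x$ in $\zu$. The function $g$ is
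\emph{monofractal with exponent} $H$ if $h_g(x)=H$ for all $x\in\zu$.
\end{definition}

\begin{definition}
Let $0<H<\infty$. A \emph{time change} is an increasing homeomorphism of $\zu$. A
function $Z:\zu\to\R$ is \emph{CMT with exponent $H$} if $Z=g\circ f$, where $f$ is a
time change and $g$ is monofractal with exponent $H$. It is \emph{uniformly CMT with
exponent $H$} if moreover $g$ can be taken in $C^\alpha(\zu)$ for every $\alpha<H$.
\end{definition}

The abbreviation CMT (composition of a monofractal function with a time subordinator)
comes from Seuret \cite{Se}, who considered $H<1$. A CMT function is constant on no
interval, so \textbf{from now on $Z$ is continuous and constant on no interval, and
$p=1/H$.} An \emph{interval} is a closed non-degenerate subinterval of $\zu$ unless
otherwise stated, and $\om(I)=\max_IZ-\min_IZ$.

Let us describe the main theorem of \cite{Se}. For a dyadic interval $D$ of generation
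$J$, put
\begin{equation}\label{defS}
S_j(D,q)=\sum_{D'}\Big(\frac{\om(D')}{\om(D)}\Big)^q,
\end{equation}
where $D'$ runs over the dyadic subintervals of $D$ of generation $J+j$, and define
$H_j(D)$ by $S_j(D,1/H_j(D))=1$. The homogeneity condition \textbf{C1} requires
$\liminf_jH_j(D)=H$ for all $D$. Condition \textbf{C2} requires in addition that these
be limits and that, for all $D$ and all $j\ge[J\eta_J]$,
\[
|H_j(D)-H|\le\ep_J\quad\text{and}\quad 2^{-j\beta}\le\om(D')/\om(D)\le2^{-j\alpha},
\]
where $0<\alpha<\beta$, $\eta_J\to0$ and $\ep_J=o((\log J)^{-2-\kappa})$ for some
$\kappa>0$. Seuret proved that \textbf{C1} and \textbf{C2} together make $Z$ CMT. These
conditions depend on the dyadic grid, whereas being CMT is invariant under time
changes. The case of exponents greater than $1$ is stated as an open problem in
\cite[Section 4]{Se}. Decompositions were also obtained for complex multiplicative
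cascades by Barral, Jin and Mandelbrot \cite{BJM}, and for a class of self-affine
functions by Allaart \cite[Section 9]{Al}. Buczolich and Seuret \cite{BS} built an
increasing function with exponent $1$ everywhere.

There is also a classical literature on making a function \emph{smooth} by a time
change. Differentiability can be reached exactly when $Z$ has generalized bounded
variation in the restricted sense (see \cite{FF}, and \cite{Du} for the history).
Lebedev \cite{Le} and Laczkovich and Preiss \cite{LP} treated the classes $C^s$ with
$s>1$, and Duda \cite{Du} treated $n$-times differentiable functions. From these works
we borrow the use of a variation as a clock, the exhaustion by closed sets, and the
role of the set of points of varying monotonicity. They provide lower bounds for $h_g$.
The difficulty here is to obtain the matching upper bound at every point.

\medskip

Our criteria are expressed through the following quantities.

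\begin{definition}
For $q>0$, a set $E\subset\zu$ and an interval $I$, let
\[
V_q(E,I)=\sup\sum_j\om(I_j)^q,
\]
the supremum being over the finite families of non-overlapping intervals
$I_j\subset I$ that meet $E$. We write $V_q(I)=V_q(\zu,I)$. We denote by $U$ the set of
points having a neighbourhood in $\zu$ on which $Z$ is monotone, and put
$K=\zu\setminus U$.
\end{definition}

The notation $I\to t$ means that $t\in I$ and $|I|\to0$; the point $t$ may be an
endpoint of $I$. We begin with the uniform problem, where the answer is simplest.

\begin{theorem}\label{thunif}
Let $0<H<\infty$. Then $Z$ is uniformly CMT with exponent $H$ if and only if
\begin{enumerate}
\item[(i)] $V_q(I)=\infty$ for every $q<p$ and every interval $I$;
\item[(ii)] $V_q(K,\zu)<\infty$ for every $q>p$;
\item[(iii)] $\displaystyle\liminf_{I\to t}\ \om(I)^{-p}\,V_q(K,I)=0$ for every $q>p$
and every $t\in\zu$.
\end{enumerate}
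\end{theorem}

Condition (i) is automatic when $H\ge1$, since $I$ contains $n$ non-overlapping
intervals with oscillation at least $\om(I)/n$. Condition (iii) says that around each
point, along some sequence of scales, the fine oscillations of $Z$ do not outweigh
the main one.

In the general problem the H\"older constants of $g$ may depend on the point, and (ii)
and (iii) have to be localized to closed sets.

\begin{definition}\label{defbal}
A set $B\subset\zu$ is \emph{$p$-balanced} if there are closed sets $E_n$ and exponents
$q_n>p$ $(n\ge1)$ such that $B=\bigcup_nE_n$, $V_{q_n}(E_n,\zu)<\infty$ for all $n$,
and every $t\in B$ satisfies
\begin{enumerate}
\item[(a)] $\inf\{q_n: t\in E_n\}=p$;
\item[(b)] $\displaystyle\liminf_{I\to t}\ \om(I)^{-p}\sum_{n\le N}V_{q_n}(E_n,I)=0$
for every $N$.
\end{enumerate}
\end{definition}

When $H>1$, a second kind of point appears, at which $g'\neq0$. There $Z$ must be
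close to a monotone function, in the following sense.

\begin{definition}
For $\sigma\in\{+,-\}$, let
$\beta^\sigma(I)=\max\{\sigma(Z(u)-Z(v)): u,v\in I,\ u\le v\}$ be the largest fall of
$\sigma Z$ on $I$, and let $\beta=\min(\beta^+,\beta^-)$. The \emph{order of
monotonicity} of $Z$ at $t$ is
\[
m_Z(t)=\liminf_{I\to t}\frac{\log\beta(I)}{\log\om(I)}\in[1,\infty].
\]
\end{definition}

The quotient is $+\infty$ when $\beta(I)=0$, so $m_Z=\infty$ on $U$. Our main result
is the following.

\begin{theorem}\label{thmain}
\begin{enumerate}
\item Let $0<H\le1$. Then $Z$ is CMT with exponent $H$ if and only if $V_q(I)=\infty$
for every $q<p$ and every interval $I$, and $\zu$ is $p$-balanced.
\item Let $1<H<\infty$. Then $Z$ is CMT with exponent $H$ if and only if there is a
$p$-balanced $G_\delta$ set $B$ such that $m_Z(t)\ge H$ for every $t\notin B$.
\end{enumerate}
\end{theorem}

\begin{remark}
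The two theorems describe different classes. Let $H<1$ and let $W_H$ be the periodic
function of Lemma \ref{lemW}. Then $Z(x)=x^HW_H(x^{-2})$ is itself monofractal with
exponent $H$. But it has an oscillation of order $n^{-H/2}$ on the $n$-th period, so
$V_{2p}(\zu)=\infty$ and $Z$ is not uniformly CMT. Note also that exponents above $1$
need not be unique: if $K$ is countable, then $B=K$ is $p$-balanced by singletons for
every $p$, and $Z$ is CMT with every exponent $H>1$.
\end{remark}

In the dyadic setting, Theorem \ref{thunif} shows that little of \textbf{C2} is needed.

\begin{corollary}\label{cordyadic}
Let $Z$ be H\"older continuous and satisfy \textbf{C1} with $H\in(0,1]$. Suppose that
for every $t\in\zu$ and $\ep>0$ there are dyadic intervals $D\ni t$ of arbitrarily large
generation $J$ such that $H_j(D)\ge H-\ep$ for all $j\ge\ep J$. Then $Z$ is uniformly
CMT with exponent $H$.
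\end{corollary}

Condition \textbf{C2} implies these hypotheses (the case $J=0$ gives H\"older
continuity), so the corollary contains the theorem of \cite{Se}. It is remarked in
\cite{Se} that the rate on $\ep_J$ and the existence of the limits could be relaxed.
Here only a one-sided estimate is required, along generations that may depend on the
point. On the other hand \textbf{C2} cannot simply be dropped, as one of the oldest
multifractal functions (see \cite{Ja}) shows.

\begin{theorem}\label{thriemann}
Riemann's function
\[
R(x)=\sum_{n\ge1}\frac{\sin(2\pi n^2x)}{2\pi n^2},\qquad x\in\zu,
\]
is H\"older continuous and satisfies $\lim_jH_j(D)=3/4$ for every dyadic interval $D$.
However, it is not CMT with any exponent.
\end{theorem}

Section \ref{prel} gathers the tools and the basic necessary conditions. Section
\ref{small} treats $H\le1$; there the time change comes from Baire's theorem, applied
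in a space of clocks for which the lower bound on $h_g$ is built in. Section
\ref{large} treats $H>1$ by an explicit construction. Corollary \ref{cordyadic} is
proved in Section \ref{dyadic} and Theorem \ref{thriemann} in Section \ref{riemann}.

\section{Preliminary results}\label{prel}

All our conditions are unchanged when $Z$ is multiplied by a non-zero constant, so we
assume $\om(\zu)\le1$. Then $V_q$ is non-increasing in $q$. Let $d(s,t)$ be the
oscillation of $Z$ between $s$ and $t$. This is a metric on $\zu$ inducing the usual
topology. For a function $F$ and $I=[a,b]$ we write $F[I]=F(b)-F(a)$. A \emph{gap} of
a non-empty closed set $E$ is a component of $\zu\setminus E$. Neighbourhoods are
relative to $\zu$.

\subsection{Oscillations and pointwise regularity}

Let $h^0_g(x)\le h_g(x)$ be the supremum of the $\alpha\geq0$ such that
$g(y)-g(x)=O(|y-x|^\alpha)$.

\begin{lemma}\label{lemh0}
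If $h^0_g(x)<h_g(x)$, then $k=h^0_g(x)$ is a positive integer, and
$g(y)-g(x)=c(y-x)^k+O(|y-x|^{k+\eta})$ for some $c\ne0$ and $\eta>0$.
\end{lemma}

\begin{proof}
Take $\alpha\in(h^0_g(x),h_g(x))$ and a polynomial $P$ of degree less than $\alpha$
with $g(y)-g(x)=P(y-x)+O(|y-x|^\alpha)$. Then $P(0)=0$, and $P\neq0$ because
$\alpha>h^0_g(x)$. The lowest term of $P$ gives the expansion.
\end{proof}

Let $f$ be a time change and $g=Z\circ f^{-1}$. Directly from the definitions,
$h^0_g(f(t))\ge H$ is equivalent to
\begin{equation}\label{L}
\text{for every $q>p$ there is $C$ such that }\om(I)^q\le Cf[I]\text{ for all }I\ni t,
\end{equation}
and $h^0_g(f(t))\le H$ is equivalent to
\begin{equation}\label{U}
\liminf_{I\to t}\ \om(I)^{-s}f[I]=0\quad\text{for every }s<p.
\end{equation}
In \eqref{L} it suffices to consider short intervals having $t$ as an endpoint. Both
properties are unaffected when $f$ is multiplied by a constant, so we shall not
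normalize the increasing functions that we construct.

We also need a standard lacunary series.

\begin{lemma}\label{lemW}
For $H>0$, the function $W_H(x)=\sum_{k\ge1}(k!)^{-H}\sin(k!\,x)$ belongs to $C^\alpha$
for all $\alpha<H$, and its restriction to any compact interval of $\R$ has exponent
$H$ at every point, endpoints included.
\end{lemma}

\begin{proof}
For $\alpha<H$ the $C^\alpha$ norms of the terms are summable. Fix $x$, a side of $x$,
and an integer $m>H$. On that side there are points $x_k=x+O(1/k!)$ with
$|\sin(k!\,x_k)|=1$. Take the $m$-th difference of $W_H$ at $x_k$, with step $\pi/k!$
directed away from $x$. The $k$-th term contributes $\pm2^m(k!)^{-H}$, and the others
at most
\[
\sum_{j<k}(j!)^{-H}(\pi j!/k!)^m+2^m\sum_{j>k}(j!)^{-H}=o\big((k!)^{-H}\big).
\]
A one-sided expansion at $x$ of order $\alpha\in(H,m)$ would make this difference
$O((k!)^{-\alpha})$, which is impossible.
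\end{proof}

\subsection{Two lemmas on interval functions}

An \emph{interval function} is a continuous function $\Phi\ge0$ of $[a,b]$,
$0\le a\le b\le1$, that vanishes when $a=b$. Its variation $\Var(\Phi,I)$ is the
supremum of $\sum\Phi(I_j)$ over finite non-overlapping families in $I$. The variation
is superadditive in $I$. We call $\Phi$ \emph{tame} if $\Var(\Phi,\zu)<\infty$ and
$\Var(\Phi,I)\to0$ uniformly as $|I|\to0$.

\begin{lemma}\label{lemcont}
If $\Phi$ is tame, then $\Var(\Phi,\cdot)$ is continuous. In particular
$v(t)=\Var(\Phi,[0,t])$ is continuous, and $v[I]\ge\Phi(I)$ for all $I$.
\end{lemma}

\begin{proof}
Let $a\le b\le b'$. In a family contained in $[a,b']$, at most one interval $[u,u']$
has $b$ in its interior. Replacing it by $[u,b]$ shows that
\[
0\le\Var(\Phi,[a,b'])-\Var(\Phi,[a,b])\le\Var(\Phi,[b,b'])+\varrho(b'-b),
\]
where $\varrho$ is the modulus of continuity of $\Phi$. The left endpoint is treated
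in the same way. The last assertion follows from superadditivity.
\end{proof}

We shall often use that a strict inequality between continuous functions of $I$
survives a slight enlargement of $I$. Thus an interval containing $t$ may be replaced
by a neighbourhood of $t$.

\begin{lemma}\label{lemweights}
Let $B=\bigcup_nE_n$ with $E_n$ closed, and let $T_n$ be interval functions such that
$\liminf_{I\to t}\om(I)^{-p}\sum_{n\le N}T_n(I)=0$ for all $t\in B$ and all $N$. There
are numbers $\gamma_n>0$ such that, whenever $0<c_n\le\gamma_n$ for all $n$,
\[
\liminf_{I\to t}\ \om(I)^{-p}\sum_{n\ge1}c_nT_n(I)=0\quad\text{for all }t\in B.
\]
\end{lemma}

\begin{proof}
By compactness, $E_1\cup\dots\cup E_N$ is covered by a finite family $\mathcal C_N$ of
intervals with $|I|<1/N$ and $\sum_{n\le N}T_n(I)<\om(I)^p/N$. Choose $\gamma_n\le1$
such that $\gamma_nT_n(I)\le2^{-n}\om(I)^p$ for all $I\in\bigcup_{N<n}\mathcal C_N$.
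Then $\sum_nc_nT_n(I)\le(1/N+2^{-N})\om(I)^p$ for $I\in\mathcal C_N$.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{propnec}
Suppose that $Z=g\circ f$, where $f$ is a time change and $g$ is monofractal with
exponent $H$. Then $B_0=\{t:h^0_g(f(t))=H\}$ is $p$-balanced. If $H\le1$, then
$B_0=\zu$, and $V_q(I)=\infty$ for all $q<p$ and all $I$.
\end{proposition}

\begin{proof}
Let $\ell\ge0$ be the largest integer smaller than $H$. For $i\ge1$ and for all $k$ so
large that $1/(p+1/k)>\ell$, put
\[
E_{k,i}=\{t:\ \om(I)^{p+1/k}\le i\,f[I]\text{ for all }I\ni t\},\qquad q_{k,i}=p+2/k.
\]
These sets are closed: if $t_n\to t\in I$, apply the inequality to the convex hull of
$I\cup\{t_n\}$. For $t\in E_{k,i}$ we have $h_g^0(f(t))>\ell$, hence $t\in B_0$ by Lemma
\ref{lemh0}. Conversely, by \eqref{L}, each $t\in B_0$ lies in some $E_{k,i}$ for every
$k$, which gives (a). By the additivity of $f[\cdot]$,
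\begin{equation}\label{necest}
V_{p+2/k}(E_{k,i},I)\le i\,\om(I)^{1/k}f[I].
\end{equation}
So these variations are finite, and any finite sum of them is at most
$C\om(I)^\eta f[I]$ for some $C,\eta>0$. Now (b) follows from \eqref{U}.

Let $H\le1$. Then $B_0=\zu$ by Lemma \ref{lemh0}. Let $q<s<p$, let $I'$ be an interval
interior to $I$, and let $\delta>0$. By \eqref{U} and compactness, $I'$ is covered by
finitely many intervals $J\subset I$ with $|J|<\delta$ and $f[J]<\om(J)^s$. A minimal
subcover splits into two disjoint families. Hence
\[
0<f[I']\le2\,V_q(I)\max_{|J|\le\delta}\om(J)^{s-q},
\]
and letting $\delta\to0$ gives $V_q(I)=\infty$.
\end{proof}

\section{Proof of the decomposition for exponents at most 1}\label{small}

In this section $p\ge1$. Necessity in Theorem \ref{thmain}(1) is contained in
Proposition \ref{propnec}. We now assume that $V_q(I)=\infty$ for all $q<p$ and all
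$I$, and that $\zu$ is $p$-balanced by $(E_n,q_n)$. We may suppose that no $E_n$ is
empty.

\subsection{Encoding the lower bounds}

The function equal to $\om(I)^q$ when $I$ meets $E$, and to $0$ otherwise, is not
continuous. The next lemma gives a continuous substitute.

\begin{lemma}\label{lemrho}
Let $E$ be closed and non-empty, let $q\ge1$, and put
\[
\rho_E([a,b])=\max_{x\in E}|d(x,a)-d(x,b)|.
\]
Then $\rho_E$ is an interval function, $\rho_E(I)\le\om(I)$ with equality if an
endpoint of $I$ is in $E$, and
\[
\Var(\rho_E^q,I)\le(1+2^q)\big(V_q(E,I)+\om(I)^q\big).
\]
\end{lemma}

\begin{proof}
Only the last inequality needs proof. The intervals of a family in $I$ that meet $E$
contribute at most $V_q(E,I)$. Each of the others lies in a gap $\Delta$, with
endpoints $u<v$ say. Let $[a,b]\subset\Delta$ and $x\le u$. We have
$\max_{[x,y]}Z=\max(\max_{[x,u]}Z,\max_{[u,y]}Z)$ for $y\ge u$, and similarly for the
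minimum. Hence $0\le d(x,b)-d(x,a)\le d(u,b)-d(u,a)$. With the symmetric bound for
$x\ge v$, this gives
\[
\rho_E([a,b])\le\big(d(u,b)-d(u,a)\big)+\big(d(a,v)-d(b,v)\big).
\]
The right-hand side is additive in $[a,b]$ and at most $2\om([a,b])$. As $q\ge1$, the
intervals lying in $\Delta$ contribute at most $2^q\om(\overline\Delta\cap I)^q$ in
total. If $I$ meets $E$, then so does $\overline\Delta\cap I$ for each gap $\Delta$
meeting $I$, and the sum over the gaps is at most $2^qV_q(E,I)$. Otherwise only one
gap is involved.
\end{proof}

For an interval function $\Phi$, let $\ep_\Phi(\delta)$ be the supremum of
$\sum\Phi(I_j)$ over the finite non-overlapping families with $|I_j|\le\delta$ for all
$j$. Put
\[
q_n'=2q_n-p,\qquad\varphi_n=\rho_{E_n}^{q_n'}.
\]
We still have $\inf\{q_n':t\in E_n\}=p$ for every $t$. Since
$\varphi_n\le\om^{q_n-p}\rho_{E_n}^{q_n}$, Lemma \ref{lemrho} shows that $\varphi_n$ has
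finite variation and that $\ep_{\varphi_n}(\delta)\to0$ as $\delta\to0$. In particular
$\varphi_n$ is tame. By Lemmas \ref{lemcont} and \ref{lemrho} and by (b), Lemma
\ref{lemweights} applies to $T_n=\Var(\varphi_n,\cdot)$. Choose $0<c_n\le\gamma_n$ with
$c_n(1+\Var(\varphi_n,\zu))\le2^{-n}$, and set $\varphi=\sum_nc_n\varphi_n$. This is a
tame interval function such that
\begin{gather}
\varphi\le\om^p,\qquad\lim_{\delta\to0}\ep_\varphi(\delta)=0,\label{phi1}\\
\liminf_{I\to t}\ \om(I)^{-p}\Var(\varphi,I)=0\quad\text{for all }t\in\zu.\label{phi2}
\end{gather}

Consider the closed subset of $C(\zu)$
\[
\mathcal F=\{F:\ F(0)=0\text{ and }F[I]\ge\varphi(I)\text{ for all }I\}.
\]
It is non-empty by Lemma \ref{lemcont}. Every $F\in\mathcal F$ satisfies
\begin{equation}\label{lowerF}
F[I]\ge c_n\,\om(I)^{q_n'}\quad\text{whenever an endpoint of $I$ lies in }E_n.
\end{equation}
So $F$ is strictly increasing and satisfies \eqref{L} at every point.

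\subsection{A generic clock satisfies the upper bounds}

For $0<s<p$ and $0<\delta<1$, let $\mathcal G_{s,\delta}$ be the set of
$F\in\mathcal F$ such that every $t\in\zu$ lies in an interval $I$ with
\[
|I|<\delta\quad\text{and}\quad F[I]<4\,\om(I)^s.
\]

\begin{proposition}\label{propdense}
The set $\mathcal G_{s,\delta}$ is open and dense in $\mathcal F$.
\end{proposition}

\begin{proof}
If $F\in\mathcal G_{s,\delta}$, then by compactness finitely many such intervals cover
$\zu$. The corresponding strict inequalities are stable, so $\mathcal G_{s,\delta}$ is
open.

Let $F_0\in\mathcal F$ and $\eta>0$. Put $F(t)=F_0(t)+\eta t$, so that
\begin{equation}\label{slack}
F[I]\ge\varphi(I)+\eta|I|\quad\text{for all }I.
\end{equation}
We construct $v\in\mathcal G_{s,\delta}$ with $\|v-F\|_\infty\le\eta\delta/8$. It will be
the variation of an interval function, obtained by adding to $\varphi$ enough
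small-scale constraints to use up the increments of $F$.

\smallskip
\emph{Step 1: the new constraints.} By \eqref{phi1}, there is
$\delta'\in(0,\delta/4)$ with $\ep_\varphi(\delta')\le\eta\delta/16$. Put
$\kappa=\eta\delta'/4\le\eta\delta/16$. Divide $\zu$ into finitely many cells $J$ with
$|J|\le\delta/4$ and $F[J]\le\kappa$. Since $V_s(J)=\infty$, the interior of each cell
contains finitely many disjoint intervals $L$ with $\sum\om(L)^s>F[J]$. List all these
intervals as $L_j=[a_j,b_j]$, and choose $\lambda_j\in[0,\om(L_j)^s]$ such that
$\sum_{L_j\subset J}\lambda_j=F[J]$ for every cell $J$.

Let $\theta_j$ be the continuous non-decreasing function equal to $0$ on the left of
$L_j$, to $d(a_j,t)/\om(L_j)$ for $t\in L_j$, and to $1$ on the right of $L_j$. It
satisfies $\theta_j[I]\le\min(1,\om(I)/\om(L_j))$. Put
\[
\nu=\sum_j\lambda_j\theta_j,\qquad\psi(I)=\max_j\lambda_j\,\theta_j[I]^p.
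\]
The functions $\nu$ and $F$ agree at the endpoints of the cells, so
$\|\nu-F\|_\infty\le\kappa$. Since $p\ge1$ and $p>s$,
\begin{equation}\label{psi}
\psi(I)\le\nu[I],\qquad\psi(I)\le\om(I)^s,\qquad\psi(L_j)=\lambda_j.
\end{equation}
Moreover $\theta_j[\cdot]^p$ is superadditive. Hence $\Var(\psi,I)\le\om(I)^s$ whenever
$I$ meets at most one $L_j$, which is the case for all sufficiently short $I$.

Let $\chi:[0,\infty)\to\zu$ be continuous, equal to $1$ on $[0,\delta/4]$ and to $0$ on
$[\delta/2,\infty)$. Define
\[
\Phi(I)=\chi(|I|)\max\big(\varphi(I),\psi(I)\big),\qquad v(t)=\Var(\Phi,[0,t]).
\]
As $\Var(\Phi,I)\le\Var(\varphi,I)+\nu[I]$, the function $\Phi$ is tame and $v$ is
continuous. Note that $\Phi\le\om^s$.

\smallskip
\emph{Step 2: $v$ is close to $F$.} The family $(L_j)$ shows that $v\ge F$ at the
endpoints of the cells, so $v\ge F-\kappa$ everywhere. If $|I|\ge\delta'$, then by
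\eqref{slack}
\[
\varphi(I)\le F[I]-\eta\delta'\le\nu[I]+2\kappa-\eta\delta'\le\nu[I].
\]
Thus $\Phi(I)\le\nu[I]$ when $|I|\ge\delta'$, and $\Phi(I)\le\nu[I]+\varphi(I)$ otherwise.
It follows that $v\le\nu+\ep_\varphi(\delta')\le F+\eta\delta/8$. Hence
$\|v-F\|_\infty\le\eta\delta/8$.

\smallskip
\emph{Step 3: $v\in\mathcal F$.} If $|I|\le\delta/4$, then
$v[I]\ge\Phi(I)\ge\varphi(I)$. If $|I|>\delta/4$, then
$v[I]\ge F[I]-\eta\delta/4\ge\varphi(I)$ by Step 2 and \eqref{slack}.

\smallskip
\emph{Step 4: $v\in\mathcal G_{s,\delta}$.} Let $t\in\zu$. By \eqref{phi2} there is an
interval $I=[a,b]\ni t$ with $|I|<\delta/2$, meeting at most one $L_j$, such that
$\Var(\varphi,I)\le\om(I)^s$. Then $\Var(\Phi,I)\le2\om(I)^s$. Take a non-overlapping
family in $[0,b]$ whose $\Phi$-sum exceeds $v(b)-\om(I)^s$. We may assume that all its
members are shorter than $\delta/2$, since $\Phi$ vanishes on the others. If some
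member contains $a$ in its interior, let $u$ be its left endpoint; otherwise let $u=a$.
That member, if it exists, contributes at most $\om([u,b])^s$. Every other member lies
in $[0,u]$ or in $I$. Therefore
\[
v(b)-\om(I)^s<v(u)+\om([u,b])^s+2\om(I)^s.
\]
So $I'=[u,b]$ contains $t$, is shorter than $\delta$, and satisfies
$v[I']<4\om(I')^s$.

Since $\|v-F_0\|_\infty\le2\eta$ and $\eta$ is arbitrary, $\mathcal G_{s,\delta}$ is
dense.
\end{proof}

By Baire's theorem, some $F\in\mathcal F$ belongs to $\mathcal G_{s,\delta}$ for all
rational $s$ and $\delta$. It satisfies \eqref{L} and \eqref{U} at every point. After
normalizing $F$, the function $g_0=Z\circ F^{-1}$ has $h^0_{g_0}=H$ everywhere. If
$H<1$, Lemma \ref{lemh0} shows that $g_0$ is monofractal with exponent $H$, and Theorem
\ref{thmain}(1) is proved in this case.

\subsection{The exponent 1}

When $H=1$, it may happen that $h_{g_0}>1$ at points where $g_0$ has a non-zero
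derivative. The following lemma removes these points and completes the proof of
Theorem \ref{thmain}(1).

\begin{lemma}\label{lemone}
If $g_0$ is continuous and $h^0_{g_0}=1$ everywhere, there is a bi-Lipschitz time
change $w$ such that $g_0\circ w$ is monofractal with exponent $1$.
\end{lemma}

\begin{proof}
We define $g_n=g_{n-1}\circ w_n$ inductively for $n\ge1$. Divide $\zu$ into cells of
equal length $r_n\le2^{-n^2}$. For $n\ge2$, take $r_n<r_{n-1}$ so small that $g_{n-1}$
oscillates by at most $2^{-(n-1)}r_{n-1}^2$ on each cell.

Fix a cell $J$, and let $\ell$ be the affine function agreeing with $g_{n-1}$ at its
endpoints. Let $\tau:J\to J$ fix the endpoints, move the midpoint by $2^{-n-2}r_n$, and
be affine on both halves. With supremum norms on $J$,
\[
\|g_{n-1}-\ell\|+\|g_{n-1}\circ\tau-\ell\|\ge\|\ell\circ\tau-\ell\|
=2^{-n-2}\,|g_{n-1}[J]|.
\]
So we can take $w_n$ on $J$ equal either to the identity or to $\tau$, in such a way
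that
\begin{equation}\label{bend}
\|g_n-\ell\|\ge2^{-n-3}\,|g_n[J]|.
\end{equation}

The slopes of $w_n$ lie between $1-2^{-n-1}$ and $1+2^{-n-1}$, and $w_n$ moves points by
at most $r_n$. Hence $w_1\circ\dots\circ w_n$ converges uniformly to a bi-Lipschitz time
change $w$. The function $g=g_0\circ w$ satisfies $h^0_g=1$ everywhere and
$\|g-g_n\|_\infty\le r_n^2$.

Suppose that $h_g(x)>1$. By Lemma \ref{lemh0}, on a cell $J\ni x$ of length $r_n$, the
function $g_n$ is within $O(r_n^{1+\eta})$ of a fixed affine function of slope
$c\neq0$, for some $\eta\in(0,1)$. The left side of \eqref{bend} is then
$O(r_n^{1+\eta})$, while $|g_n[J]|\sim|c|r_n$. This gives $2^{-n}=O(r_n^\eta)$, which is
false.
\end{proof}

\subsection{The uniform case}

We prove Theorem \ref{thunif} for $H\le1$. If $Z$ is uniformly CMT, then in the proof
of Proposition \ref{propnec} we have $E_{k,i}=\zu$ for each $k$ and all large $i$. So
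(ii) and (iii) follow from \eqref{necest} and \eqref{U}, and (i) is part of that
proposition.

Conversely, assume (i)--(iii). Since $Z$ is monotone on each gap of $K$ (or on $\zu$, if
$K$ is empty), we have $V_q(I)\le2V_q(K,I)+\om(I)^q$ for $q\ge1$. Thus $\zu$ is
$p$-balanced with $E_n=\zu$ and $q_n=p+1/n$. For this choice \eqref{lowerF} holds for
all intervals, so $g_0\in C^\alpha(\zu)$ for all $\alpha<H$. When $H=1$, this is
preserved by the bi-Lipschitz map of Lemma \ref{lemone}.

\section{Exponents greater than 1}\label{large}

In this section $H>1$, so $p<1$.

\subsection{Necessity in Theorem \ref{thmain}(2)}

\begin{lemma}\label{lemreg}
Let $Z=g\circ f$ with $f$ a time change, and let $x=f(t)$. If $h_g(x)>1$ and
$g'(x)\ne0$, then $m_Z(t)\ge h_g(x)$.
\end{lemma}

\begin{proof}
For $1<\alpha<h_g(x)$, the function $g$ is within $O(|y-x|^\alpha)$ of a polynomial
that is monotone near $x$. So $\beta(I)\le Cf[I]^\alpha$ for short $I\ni t$. On the
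other hand $\om(I)\ge cf[I]$, because $g'(x)\neq0$.
\end{proof}

Let $Z=g\circ f$ with $g$ monofractal of exponent $H$. Then $g$ is differentiable
everywhere, and $g'$ is of Baire class one. So $B=\{t:g'(f(t))=0\}$ is a $G_\delta$ set,
and $m_Z\ge H$ outside $B$ by Lemma \ref{lemreg}. The set $B$ contains the
$p$-balanced set $B_0$ of Proposition \ref{propnec}.

We claim that $B\setminus B_0$ is countable. Let $t\in B\setminus B_0$ and $x=f(t)$. By
Lemma \ref{lemh0}, there are integers $k\ge2$, $n\geq1$ and a rational $c\ne0$ such that
\[
|g(y)-g(x)-c(y-x)^k|\le\tfrac14|c|\,|y-x|^k\quad\text{for }|y-x|<1/n.
\]
Suppose that two such points $x,x'$ have the same $(k,n,c)$ and lie at distance
$0<r<1/n$. Passing through their midpoint, we get
\[
\tfrac34|c|r^k\le|g(x')-g(x)|\le2\cdot\tfrac54|c|(r/2)^k\le\tfrac58|c|r^k,
\]
which is absurd. This proves the claim.

For each $t\in B\setminus B_0$, add to the system $(E_n,q_n)$ of $B_0$ the pairs
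$(\{t\},p+1/k)$, $k\ge1$. We have $V_q(\{t\},I)\le2\om(I)^q$, and a closed set not
containing a given point is missed by all short intervals around that point. Hence (a)
and (b) hold on $B$, and $B$ is $p$-balanced.

\subsection{Three tools}

The first tool is a clock carried by the gaps of a closed set. Such clocks go back to
\cite{Le,LP}.

\begin{lemma}\label{lemgap}
Let $E$ be closed and non-empty, $0<q<1$, and $V_q(E,\zu)<\infty$. On each gap of $E$,
with endpoints $a<b$, put the Stieltjes measure of $y\mapsto d(a,y)^q-d(y,b)^q$. Let
$M_{E,q}$ be the distribution function of the sum of these measures. Then $E$ has empty
interior, $M_{E,q}$ is continuous, and
\[
\om(I)^q\le M_{E,q}[I]\le2V_q(E,I)\quad\text{for every $I$ meeting }E.
\]
\end{lemma}

\begin{proof}
Divide $\zu$ into short intervals. Those meeting $E$ satisfy
$\sum\om\le(\max\om)^{1-q}V_q(E,\zu)$, which tends to $0$ with the mesh. So $Z(E)$ is
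Lebesgue null, and $E$ has empty interior.

Let $I$ meet $E$, and let $\Delta$ be a gap meeting $I$. Then $\overline\Delta\cap I$
contains an endpoint of $\Delta$ that belongs to $E$. Since $d^q$ is a metric, the mass
of $\Delta\cap I$ lies between $\om(\overline\Delta\cap I)^q$ and
$2\om(\overline\Delta\cap I)^q$. This gives the upper bound, and shows that the measure
is finite. It has no atoms. As $Z(E)$ is null,
$\om(I)\le\sum_\Delta\om(\overline\Delta\cap I)$, and the lower bound follows because
$q<1$.
\end{proof}

Say that a function $G$ is \emph{$Z$-smooth at $t$} if either $t\in K$ and $G$ is
constant near $t$, or $t\in U$ and $G=\Psi\circ Z$ near $t$ for some $C^\infty$ function
$\Psi$. Note that $Z$ is strictly monotone on every interval contained in $U$.

\begin{lemma}\label{lemsmooth}
Assume that $U$ is dense. Let $E\subset K$ be closed and non-empty, and let $M$ be
continuous and non-decreasing. There is a continuous non-decreasing function $G$, equal
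to $M$ on $E$ and $Z$-smooth at every point outside $E$, such that
\[
|G(y)-M(y)|\le e^{-1/d(t,y)}\quad\text{for all }t\in E\text{ and }y\ne t.
\]
\end{lemma}

\begin{proof}
The function $e_0(y)=\exp(-1/d(y,E))$ is continuous and positive outside $E$. Divide
$\zu\setminus E$ into a family of intervals $J$, locally finite outside $E$, such that
$M[J]\le\min_Je_0$. In the interior of each $J$ choose an interval $J'\subset U$. Let
$G=M$ on $E$ and at the endpoints of every $J$. Let $G$ be constant on both components
of $J\setminus J'$. On $J'$ let $G=\Psi\circ Z$, where $\Psi$ is smooth, monotone, and
takes the two required values near the endpoints of $Z(J')$. Then $G$ is non-decreasing
and $|G-M|\le e_0$ outside $E$. This also gives the continuity of $G$ on $E$.
\end{proof}

The last tool lowers the exponent to exactly $H$ where it is too large.

\begin{lemma}\label{lemfinish}
Let $F$ be a time change and $g_0=Z\circ F^{-1}$. Suppose that every $t\in\zu$
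satisfies one of the following:
\begin{enumerate}
\item[(A)] $h_{g_0}(F(t))\ge m_Z(t)\ge H$ and $g_0'(F(t))\neq0$;
\item[(B)] $h^0_{g_0}(F(t))\ge H$ and $\liminf_{I\to t}\om(I)^{-p}F[I]=0$.
\end{enumerate}
Then $g=g_0\circ w$ is monofractal with exponent $H$, for some diffeomorphism $w$ of
$\zu$ that is increasing and belongs to $C^\alpha$ for all $\alpha<H$.
\end{lemma}

\begin{proof}
Let $w(x)=x+\ep(W_H(x)-xW_H(1))$, with $\ep>0$ so small that $w'>0$. By Lemma
\ref{lemW}, $h_w=H$ everywhere. Let $w(x)=F(t)$.

In case (B) we have $h^0_g(x)=H$, and $g(y)-g(x)$ is not $O(|y-x|^H)$. Hence $h_g(x)=H$
by Lemma \ref{lemh0}, whether or not $H$ is an integer.

In case (A), composing the expansions gives $h_g(x)\ge H$ and $g'(x)\ne0$. Suppose that
$h_g(x)>H$. Then $m_Z(t)>H$ by Lemma \ref{lemreg}, so $h_{g_0}(w(x))>H$. Thus, for some
$\alpha>H$ and some polynomials $P$ and $Q$ with $P'(w(x))\ne0$, we have
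$P(w(y))=Q(y)+O(|y-x|^\alpha)$. Applying the smooth local inverse of $P$ gives
$h_w(x)\ge\alpha$, a contradiction.
\end{proof}

\subsection{Sufficiency in Theorem \ref{thmain}(2)}\label{suff}

Let $B$ be as in the theorem. Since $m_Z=\infty$ on $U$, we may replace $B$ and the sets
$E_n$ by their intersections with $K$. By (a), we may also discard the pairs with
$q_n\ge1$. So $B\subset K$ and $p<q_n<1$.

\smallskip
\emph{Step 1: the points outside $B$.} For $n\ge1$ and $\sigma\in\{+,-\}$, let
\[
A_n^\sigma=\{t:\ \beta^\sigma(I)\le\om(I)/4\text{ for all $I\ni t$ with }|I|<1/n\}.
\]
These sets are closed and increase with $n$. Since $\max(\beta^+,\beta^-)=\om$, the sets
$A_n^+$ and $A_n^-$ are disjoint. If $m_Z(t)>1$, then $\beta(I)\le\om(I)/4$ for all short
$I\ni t$. On the connected set of these intervals, the continuous function
$\beta^+-\beta^-$ does not vanish, so it has a constant sign. Hence $t\in A_n^{\sigma}$
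for large $n$, with a unique sign $\sigma=\sigma(t)$. Moreover
\[
b_t(r):=\sup\{\beta^{\sigma(t)}(I):\ I\ni t,\ \om(I)\le r\}=O(r^\alpha)
\quad\text{for every }\alpha<m_Z(t).
\]

Let $I=[u,v]$ have length less than $1/n$ and meet $A_n^\sigma$. Then $\sigma Z$ rises
by $\om(I)$ between two points of $I$, and falls by at most $\om(I)/4$ before them and
after them. So
\begin{equation}\label{mono}
\sigma(Z(v)-Z(u))\ge\om(I)/2.
\end{equation}

The closed sets $E_n$ and $A_n^\pm$ cover $\zu$, and the $E_n$ have empty interior by
Lemma \ref{lemgap}. By Baire's theorem, every interval has a subinterval contained in
some $A_n^\sigma$, and $Z$ is monotone there by \eqref{mono}. Thus \emph{$U$ is dense}.

As $B$ is a $G_\delta$ set, $K\setminus B$ is an increasing union of compact sets.
Intersecting the $n$-th of them with $A_n^+\cup A_n^-$, we write $K\setminus B$ as an
increasing union of compact sets $X_n\subset A_n^+\cup A_n^-$.

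\smallskip
\emph{Step 2: three kinds of clocks.} Let $G_n$ be given by Lemma \ref{lemsmooth} for
the set $E_n$ and the function $M_{E_n,q_n}$, with $G_n=0$ if $E_n$ is empty. By Lemma
\ref{lemgap}, for short intervals $I$ meeting $E_n$,
\begin{equation}\label{Gn}
\tfrac12\om(I)^{q_n}\le G_n[I]\le3V_{q_n}(E_n,I).
\end{equation}

Next, cut $\zu$ at finitely many points of $U$ into cells shorter than $1/n$, none of
which meets both $A_n^+$ and $A_n^-$. Let $M_n$ be a continuous non-decreasing function
which, on each cell $[a,b]$ meeting $A_n^\sigma$, differs by a constant from
$y\mapsto\max_{[a,y]}\sigma Z$. Let $t\in X_n$ and $y$ lie in such a cell. By
\eqref{mono}, $\max_{[a,t]}\sigma Z=\sigma Z(t)$. Therefore
\begin{equation}\label{runmax}
0\le M_n(y)-M_n(t)-\sigma(Z(y)-Z(t))=\max_{[a,y]}\sigma Z-\sigma Z(y)
\le b_t(2d(t,y)).
\end{equation}
To check the last inequality, let $u\in[a,y]$ realize the maximum. If $y>t$, we may
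take $u\in[t,y]$, and we use the interval $[t,y]$. If $y<t$, we use $[u,t]$, whose
oscillation is at most $2\sigma(Z(t)-Z(u))\le2\sigma(Z(t)-Z(y))\le2d(t,y)$ by
\eqref{mono}. Let $\Gamma_n$ be given by Lemma \ref{lemsmooth} for $X_n$ and $M_n$, with
$\Gamma_n=0$ if $X_n$ is empty.

Finally, choose intervals $J_n\subset U$ such that each point of $U$ has one of them as
a neighbourhood. Using a smooth cut-off on a slightly larger interval of $U$, choose a
non-decreasing function $\Lambda_n$ that is $Z$-smooth everywhere and differs from
$\pm Z$ by a constant on $J_n$.

\smallskip
\emph{Step 3: adding them up.} Let $F_n=G_n+\Gamma_n+\Lambda_n$, translated so that
$F_n(0)=0$. This function is $Z$-smooth outside $E_n\cup X_n$. It has the following
three properties.

First, let $t\in B$. Near $t$, the function $F_n$ is constant if $t\notin E_n$, and it
differs from $G_n$ by a constant if $t\in E_n$. By \eqref{Gn} and (b), Lemma
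\ref{lemweights} applies to $T_n=F_n[\cdot]$ and provides numbers $\gamma_n$.

Second, on each $J_i$ we have $F_n=\Psi_{n,i}\circ Z$ with
$\Psi_{n,i}\in C^\infty(Z(J_i))$.

Third, there is a constant $C_n$ such that, for all $t\in X_n$ and $y\ne t$,
\begin{equation}\label{Fn}
|F_n(y)-F_n(t)-\sigma(t)(Z(y)-Z(t))|\le b_t(2r)+C_ne^{-1/r},\qquad r=d(t,y).
\end{equation}
Indeed, by the compactness of $X_n$ there is $r_n>0$ such that, for $t\in X_n$ and
$r<r_n$, the points $t$ and $y$ lie in the same cell and $G_n+\Lambda_n$ is constant
between them. Then \eqref{Fn} follows from \eqref{runmax} and Lemma \ref{lemsmooth}. For
$r\ge r_n$ it suffices to take $C_n$ large.

Choose $0<c_n\le\gamma_n$ such that
\[
c_n\Big(1+C_n+F_n(1)+\max_{i\le n}\|\Psi_{n,i}\|_{C^n}\Big)\le2^{-n},
\]
and let $F=\sum_nc_nF_n$. This function is continuous. It is strictly increasing,
because it is so on each $J_i$ and $U$ is dense. Put $g_0=Z\circ F^{-1}$. We check the
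hypothesis of Lemma \ref{lemfinish}, for which the normalization of $F$ is immaterial.

If $t\in B$, then \eqref{Gn} and (a) give \eqref{L}, and Lemma \ref{lemweights} gives the
second half of (B).

If $t\in U$, let $J_i$ be a neighbourhood of $t$. There $F=\Psi\circ Z$, where
$\Psi=\sum_nc_n\Psi_{n,i}$ is $C^\infty$ and $|\Psi'|\ge c_i$. So $g_0$ is $C^\infty$ near
$F(t)$ with a non-zero derivative, and (A) holds.

If $t\in K\setminus B$, let $n_0$ be the first index with $t\in X_{n_0}$. For $n<n_0$,
$F_n$ is constant near $t$. For $n\ge n_0$, \eqref{Fn} applies. With
$\lambda=\sum_{n\ge n_0}c_n>0$ we obtain, for $1<\alpha<m_Z(t)$,
\[
F(y)-F(t)=\lambda\sigma(t)(Z(y)-Z(t))+O(r^\alpha).
\]
By \eqref{mono}, $r/2\le|Z(y)-Z(t)|\le r$ for $y$ near $t$. So $|F(y)-F(t)|$ is
comparable to $r$, and
\[
Z(y)-Z(t)=\lambda^{-1}\sigma(t)(F(y)-F(t))+O(|F(y)-F(t)|^\alpha).
\]
This is (A). Lemma \ref{lemfinish} now completes the proof of Theorem \ref{thmain}.

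\subsection{The uniform case}

We prove Theorem \ref{thunif} for $H>1$. Recall that (i) is automatic.

\smallskip
\emph{Necessity.} The argument, based on Rolle's theorem, is of the kind used in
\cite{LP,Du}. Let $Z=g\circ f$ be a uniform decomposition, let $\alpha\in(1,H)$ be a
non-integer, and let $k=[\alpha]$. As $g$ is $C^1$, $g'$ vanishes on $f(K)$. If an
interval $J$ contains $k$ points of $K$, then each of $g',\dots,g^{(k)}$ has a zero in
$f(J)$. Successive integrations give
\begin{equation}\label{rolle}
\om(J)\le Cf[J]^\alpha.
\end{equation}
Consider a non-overlapping family in $I$ whose members meet $K$. Any $2k$ members
contain together at least $k$ points of $K$. If the family has at least $2k$ members,
split it into blocks of between $2k$ and $4k$ consecutive members, and apply
\eqref{rolle} to the convex hull of each block. Taking into account the families with
fewer members, we find
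\[
V_{1/\alpha}(K,I)\le C\big(f[I]+\om(I)^{1/\alpha}\big).
\]
This proves (ii). If $t$ is not an accumulation point of $K$, then
$V_q(K,I)\le2\om(I)^q$ for short $I\ni t$, and (iii) holds at $t$. If $t$ is an
accumulation point of $K$, then $g',\dots,g^{(k)}$ vanish at $f(t)$, by Rolle's theorem
and continuity. As $\alpha$ is arbitrary, $h^0_g(f(t))=H$, so \eqref{U} holds. Given
$q>p$, choose $\alpha$ with $1/\alpha<q$. Then
\[
V_q(K,I)\le C\big(\om(I)^{q-1/\alpha}f[I]+\om(I)^q\big),
\]
and (iii) follows from \eqref{U}.

\smallskip
\emph{Sufficiency.} Let $E=K\cup\{0,1\}$. Since $V_q(E,I)\le V_q(K,I)+2\om(I)^q$,
conditions (ii) and (iii) hold with $E$ in place of $K$. Take a sequence $q_n<1$
decreasing to $p$, with $q_n>p$. By Lemmas \ref{lemgap} and \ref{lemweights}, there are
summable weights $c_n>0$ such that $F=\sum_nc_nM_{E,q_n}$ is continuous and strictly
increasing, satisfies (B) at every point of $E$, and satisfies
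\begin{equation}\label{flat}
F[I]\ge c_n\om(I)^{q_n}\quad\text{for all $n$ and all $I$ meeting }E.
\end{equation}
Put $g_0=Z\circ F^{-1}$ and $\Theta(u)=\sum_nc_nu^{q_n}$.

Let $(a,b)$ be a gap of $E$ and $y\in(a,b)$. Put $L=d(a,b)$, $z=|Z(y)-Z(a)|$ and
$u=\min(z,L-z)$. Since $Z$ is monotone on $[a,b]$, $F(y)$ differs by a constant from
$\Xi(z)=\Theta(z)-\Theta(L-z)$. As $p<q_n<1$, termwise differentiation gives
\[
\Xi'(z)\ge p\,\Theta(u)/u,\qquad|\Xi^{(j)}(z)|\le2\,j!\,\Theta(u)/u^j\quad(j\ge1).
\]
So $g_0$ is $C^\infty$ near $F(y)$ with a non-zero derivative, and (A) holds outside $E$.
Rescaling $z$ by $u$ and $\Xi$ by $\Theta(u)$, the formulas for the derivatives of an
inverse function give $|g_0^{(j)}(F(y))|\le C_j\,u\,\Theta(u)^{-j}$, with $C_j$ independent
of the gap.

Let $\tau(x)$ be the distance from $x$ to $F(E)$. Since $\Theta$ is increasing and
subadditive, $\Theta(u)\le\tau(F(y))\le2\Theta(u)$. Let $\alpha\in(1,H)$ be a non-integer
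and $k=[\alpha]$. Choosing $n$ with $q_n\le1/\alpha$, we see that $u\le C\Theta(u)^\alpha$.
Hence
\begin{equation}\label{whitney}
|g_0^{(j)}(x)|\le C\tau(x)^{\alpha-j}\quad\text{for }x\notin F(E)\text{ and }1\le j\le k+1.
\end{equation}
By \eqref{flat}, $|g_0(x')-g_0(x)|\le C|x'-x|^\alpha$ for $x\in F(E)$. With
\eqref{whitney}, this shows by induction that $g_0^{(j)}$ exists and vanishes on $F(E)$
for $1\le j\le k$. Finally,
\[
|g_0^{(k)}(x)-g_0^{(k)}(x')|\le C|x-x'|^{\alpha-k}.
\]
Indeed, when $|x-x'|\le\frac12\max(\tau(x),\tau(x'))$ we use \eqref{whitney} with $j=k+1$,
and otherwise we use it with $j=k$. So $g_0\in C^\alpha$ for every $\alpha<H$. The
monofractal function $g_0\circ w$ of Lemma \ref{lemfinish} has the same property. This
completes the proof of Theorem \ref{thunif}.

\section{The dyadic conditions: Corollary \ref{cordyadic}}\label{dyadic}

We check the conditions of Theorem \ref{thunif}. Let $\om(I)\le C|I|^\gamma$ with
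$\gamma>0$. Note that the sum $S_j(D,q)$ of \eqref{defS} is non-increasing in $q$.

Let $q<s<p$ and let $D$ be dyadic. By \textbf{C1}, $S_j(D,s)\ge1$ for infinitely many
$j$. Its terms tend to $0$ uniformly, so $S_j(D,q)$ is unbounded in $j$. This gives (i).

Now let $p<r<q$. Every interval of $D$ is, up to its endpoints, the union of its maximal
dyadic subintervals, and at most two of these belong to any one generation.
Non-overlapping intervals use different dyadic intervals. Since $q>1$, Minkowski's
inequality gives
\[
V_q(D)^{1/q}\le2\,\om(D)\sum_{j\ge0}S_j(D,q)^{1/q}.
\]
Suppose that $S_j(D,r)\le A$ for all $j\ge0$. Then
$S_j(D,q)\le A\min(1,C2^{-j\gamma}/\om(D))^{q-r}$, and therefore
\begin{equation}\label{chain}
V_q(D)\le C'A\,\om(D)^q\,(1+|\log\om(D)|)^q,
\end{equation}
with $C'$ independent of $D$. For $D=\zu$, such an $A$ exists by \textbf{C1}. This gives
(ii).

Let $t\in\zu$, and take $\ep>0$ with $H-\ep\ge1/r$ and $\ep<\gamma(q-p)$. For the
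intervals $D\ni t$ provided by the hypothesis, $S_j(D,r)\le1$ when $j\ge\ep J$, and
$S_j(D,r)\le2^j$ for all $j$. So we may take
$A=2^{\ep J}\le(C/\om(D))^{\ep/\gamma}$. Then \eqref{chain} shows that
$V_q(D)=o(\om(D)^p)$ along these intervals, which gives (iii).

\section{An example satisfying \textbf{C1} that is not CMT: Theorem
\ref{thriemann}}\label{riemann}

Here $Z=R$. Splitting the series at $n=|h|^{-1/2}$ shows that
$|R(x+h)-R(x)|\le C|h|^{1/2}$. We use two known results.

\begin{itemize}
\item (Lind \cite[Theorem 1.2]{Li}.) $V_q(\zu)<\infty$ for every $q>4/3$.
\item (Smith and Itatsu; we use the form given in \cite[Theorem 3.2]{BV}.) Let $a/b$ be
in lowest terms. If $b\equiv2\pmod4$, then $R$ is differentiable at $a/b$. If $b$ is odd,
then
\[
R(a/b+h)-R(a/b)=\pm\tfrac12(|h|/b)^{1/2}-h/2+O(b^{3/2}|h|^{3/2}),
\]
where the implied constant is absolute and the sign depends on $a/b$ and on the sign
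of $h$.
\end{itemize}
By the second result, there is an absolute constant $\kappa\in(0,1)$ such that, for
$a/b$ in lowest terms with $b$ odd,
\begin{equation}\label{cusp}
\om(I)\ge\tfrac18(|I|/b)^{1/2}\quad\text{whenever }a/b\in I\text{ and }|I|\le\kappa b^{-2}.
\end{equation}

\smallskip
\emph{Homogeneity.} Let $D$ be dyadic of generation $J$. For large $j$, define $Q$ by
$2^{-J-j}=\kappa(2Q)^{-2}$. By Chebyshev's estimates, the interior of $D$ contains at least
$c_DQ^2/\log Q$ reduced fractions whose denominator is a prime in $[Q,2Q]$. They are
$(2Q)^{-2}$-separated, so they lie in distinct dyadic intervals of generation $J+j$. By
\eqref{cusp}, each of these intervals has oscillation at least $cQ^{-3/2}$. Hence, for
$q<4/3$,
\[
S_j(D,q)\ge c\,Q^{2-3q/2}/\log Q\longrightarrow\infty,
\]
with $c>0$ independent of $j$. For $q>4/3$, Lind's result with an exponent in $(4/3,q)$
shows that $S_j(D,q)\to0$. Thus $H_j(D)\to3/4$. We have also shown that
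\begin{equation}\label{rough}
V_q(I)=\infty\quad\text{for every $q<4/3$ and every }I.
\end{equation}

\smallskip
\emph{The points of differentiability.} Let $t=a/b\in(0,1)$ be in lowest terms with
$b\equiv2\pmod4$. Such points are dense. For each choice of sign, the denominators $n$
of the solutions of $mb-an=\pm1$ form a residue class modulo $b$, and they are odd. The
corresponding reduced fractions are $m/n=t\pm1/(bn)$, and two consecutive ones are at
distance $1/(n(n+b))$. For $n\ge b$, let $L_n$ be the interval of length $\kappa/(2n^2)$
that starts at $m/n$ and is directed towards $t$. These intervals do not overlap, and
$\om(L_n)\ge cn^{-3/2}$ by \eqref{cusp}.

A short interval $I\ni t$ contains, on at least one side of $t$, all the $L_n$ with
$n\ge2/(b|I|)$. Summing $n^{-9/4}$ over these $n$ gives $V_{3/2}(I)\ge c_t|I|^{5/4}$. On
the other hand $\om(I)\le C_t|I|$, because $R$ is differentiable at $t$. As $5/4<4/3$,
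\begin{equation}\label{chirp}
\lim_{I\to t}\ \om(I)^{-4/3}\,V_{3/2}(I)=\infty.
\end{equation}

\smallskip
\emph{Conclusion.} Suppose that $R$ is CMT with exponent $H$. If $H>1$, then Theorem
\ref{thmain}(2) and Step 1 of Section \ref{suff} show that $R$ is monotone on some
interval, which contradicts \eqref{rough}. So $H\le1$ and Theorem \ref{thmain}(1)
applies. Its first condition and Lind's result give $p\le4/3$.

For each $q>p$, the closed sets $E_n$ with $q_n<q$ cover $\zu$, so by Baire's theorem one
of them contains an interval $I_0$. Then $V_q(I_0)<\infty$, and \eqref{rough} forces
$p=4/3$. Now take $q=3/2$, and choose in the interior of $I_0$ a point $t$ satisfying
\eqref{chirp}. For short $I\ni t$ we have $V_{3/2}(I)\le V_{q_n}(E_n,I)$. So
\eqref{chirp} contradicts condition (b) of Definition \ref{defbal}. This proves Theorem
\ref{thriemann}.

\end{document}
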